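# A Direct Proof of Completeness for Simple Consistency Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak consistency models for transactions can be specified by axioms on abstract executions or by forbidding cycles in dependency graphs. Cerone, Gotsman and Yang connected the two for the class of *simple* specifications: a dependency graph comes from an allowed execution exactly when a certain system of inequalities has a solution with acyclic arbitration. Their proof builds the execution one arbitration edge at a time and re-establishes the whole system after each edge. We give a short, self-contained proof with no iteration. Arbitration is an arbitrary topological sort, and visibility is given by one formula. The proof does not use the inequality that makes visibility depend on arbitration. As a result, it also replaces the recursive system by two explicit conditions on cycles, for every simple specification.

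## 1 Introduction

A replicated database that does not enforce serialisability needs a precise account of what its clients may observe. Two kinds of account are in common use. An *abstract execution* [3, 4] records which transactions each transaction sees (*visibility*) and the order in which conflicting updates are resolved (*arbitration*). A consistency model is then a set of axioms on these two relations (§2). A *dependency graph* [1] records only how transactions read and overwrite one another's data, and a model is then a set of forbidden cycles (§3). The first kind suits the verification of databases, and the second the analysis of their clients.

Going from an execution to its graph is easy. The difficulty is in going back. The graph orders only some pairs of transactions, whereas arbitration has to be total. Ordering a new pair can force new visibility edges through the axioms. These can force further arbitration edges, and can expose a write that some transaction was supposed to miss.

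The main theorem of Cerone, Gotsman and Yang [6, §5] shows that this difficulty can be overcome for *simple* specifications. These include causal consistency, red-blue consistency, parallel snapshot isolation, snapshot isolation and serialisability. Their proof passes through a chain of partially ordered *pre-executions*. Most of the work lies in computing how the least solution of a system of twelve inequalities changes when one edge is added [6, Appendix D.2].

In this paper we prove the same theorem directly (§4). Given the visibility component $V$ of a solution, we let $\mathsf{AR}$ be any total order extending the arbitration component. For the axiom $\rho(\mathsf{VIS});\mathsf{AR};\pi(\mathsf{VIS})\subseteq\mathsf{VIS}$, we set

$$\mathsf{VIS}\;=\;V\;\cup\;\big(V?\,;\rho(V)\,;\mathsf{AR}\,;\pi(V)\,;V?\big).$$

The axiom needs to be applied only once, because the total order in the middle absorbs all further applications. Three short checks then show that this is the required execution. We use no result of [6].

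The argument also gives more than the theorem asks for. We can take $V$ to be a plain transitive closure of dependencies, so no system has to be solved at all. This yields an explicit graph specification for each simple model, and identifies all the arbitration orders compatible with a given graph (§5).

## 2 Abstract Executions

We work in the framework of [6]. A *history* $\mathcal T$ is a finite set of transactions. A transaction may read and write objects $x\in\mathsf{Obj}$, and for each object it reads at most one value and writes at most one value. The set of transactions in $\mathcal T$ that write to $x$ is $\mathsf{Writes}_x$.

All relations are on the history under consideration. We write $R;R'$ for composition, $\mathsf{Id}$ for the identity, and $[\mathcal S]$ for the identity on a subset $\mathcal S$. The reflexive, transitive and reflexive-transitive closures of $R$ are $R?$, $R^+$ and $R^*$.

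**Definition 1.** A (valid) *abstract execution* is a triple $\mathcal X=(\mathcal T,\mathsf{VIS},\mathsf{AR})$, where $\mathsf{AR}$ is a strict total order on $\mathcal T$, $\mathsf{VIS}\subseteq\mathsf{AR}$, and the following hold.

- *Causality:* $\mathsf{VIS}$ is transitive.
- *Last write wins:* if $S$ reads the value $n$ from $x$, then $\mathsf{VIS}^{-1}(S)\cap\mathsf{Writes}_x$ is non-empty, and its $\mathsf{AR}$-greatest element writes $n$ to $x$.

### 2.1 Specification of Consistency Models

**Definition 2.** A *specification function* is a map $\rho$ on relations such that $\rho(R)=\rho(\mathcal T\times\mathcal T)\cap R?$ for every history $\mathcal T$ and relation $R$ on it. A *guarantee* is a pair $(\rho,\pi)$ of specification functions. An execution satisfies it if

$$\rho(\mathsf{VIS})\,;\mathsf{AR}\,;\pi(\mathsf{VIS})\subseteq\mathsf{VIS}.$$

An *x-specification* $\Sigma$ is a set of guarantees, and $\mathsf{Executions}(\Sigma)$ consists of the executions that satisfy all of them.

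It is immediate from the definition that a specification function is monotone and that

$$\rho(R)\subseteq R?,\qquad\qquad \rho(R\cup R')\subseteq\rho(R)\cup R'.\tag{1}$$

We need nothing else about these functions.

**Examples.** Let $\rho_x(R)=[\mathsf{Writes}_x]$. The guarantee $(\rho_x,\rho_x)$ is *write-conflict detection* on $x$: of two writers of $x$, the later one sees the earlier one. Let also $\rho_{\mathsf{Id}}(R)=\mathsf{Id}$, $\rho_{\mathsf{SI}}(R)=R\setminus\mathsf{Id}$ and $\rho_S(R)=[\mathsf{Ser}]$, where $\mathsf{Ser}$ is the set of transactions marked as serialisable. The standard models are then as follows.

| Model | Conflict detection | Further guarantee |
|---|---|---|
| Causal consistency | none | none |
| Red-blue consistency | none | $(\rho_S,\rho_S)$ |
| Parallel snapshot isolation | all objects | none |
| Snapshot isolation | all objects | $(\rho_{\mathsf{Id}},\rho_{\mathsf{SI}})$ |
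| Serialisability | none | $(\rho_{\mathsf{Id}},\rho_{\mathsf{Id}})$ |

## 3 Dependency Graphs

**Definition 3.** A *dependency graph* $\mathcal G=(\mathcal T,\mathsf{WR},\mathsf{WW},\mathsf{RW})$ has three relations for each object $x$.

1. If $T\xrightarrow{\mathsf{WR}(x)}S$, then $T\neq S$ and $S$ reads from $x$ the value that $T$ writes to it. Each transaction that reads $x$ has exactly one $\mathsf{WR}(x)$-predecessor.
2. $\mathsf{WW}(x)$ is a strict total order on $\mathsf{Writes}_x$.
3. $S\xrightarrow{\mathsf{RW}(x)}U$ iff $S\ne U$ and, for some $T$, both $T\xrightarrow{\mathsf{WR}(x)}S$ and $T\xrightarrow{\mathsf{WW}(x)}U$.

When the argument $x$ is omitted, we mean the union over all objects. Edges of $\mathsf{RW}$ are called *anti-dependencies*.

**Definition 4.** The graph $\mathsf{graph}(\mathcal X)$ of an execution $\mathcal X=(\mathcal T,\mathsf{VIS},\mathsf{AR})$ has history $\mathcal T$. Its relation $\mathsf{WR}(x)$ links $\max_{\mathsf{AR}}(\mathsf{VIS}^{-1}(S)\cap\mathsf{Writes}_x)$ to $S$, for each $S$ that reads $x$. Its relation $\mathsf{WW}(x)$ is the restriction of $\mathsf{AR}$ to $\mathsf{Writes}_x$. These two determine $\mathsf{RW}(x)$ as in Definition 3.

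## 4 Characterisation of Simple Consistency Models

**Definition 5.** An x-specification is *simple* if, apart from guarantees of the form $(\rho_x,\rho_x)$, it contains at most one guarantee $(\rho,\pi)$.

Fix a simple $\Sigma$ and a dependency graph $\mathcal G=(\mathcal T,\mathsf{WR},\mathsf{WW},\mathsf{RW})$. Let

$$K=\{x\mid(\rho_x,\rho_x)\in\Sigma\},\qquad\qquad D=\mathsf{WR}\cup\bigcup_{x\in K}\mathsf{WW}(x).$$

The system $\mathsf{System}_\Sigma(\mathcal G)$ of [6] consists of the following inequalities in the unknowns $X_V,X_A,X_N$.

$$
\begin{array}{llll}
\text{(V1)}& \mathsf{WR}\subseteq X_V &\quad \text{(A1)}& \mathsf{WW}\subseteq X_A\\
\text{(V2)}& X_V;X_V\subseteq X_V &\quad \text{(A2)}& X_V\subseteq X_A\\
\text{(V3)}& \bigcup_{x\in K}\mathsf{WW}(x)\subseteq X_V &\quad \text{(A3)}& \bigcup_{x}\,[\mathsf{Writes}_x];X_V;\mathsf{RW}(x)\subseteq X_A\\
\text{(V4)}& \rho(X_V);X_A;\pi(X_V)\subseteq X_V &\quad \text{(A4)}& X_A;X_A\subseteq X_A\\
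&&\quad \text{(A5)}& \big(\pi(X_V);X_N;\rho(X_V)\big)\setminus\mathsf{Id}\subseteq X_A\\[4pt]
\text{(N1)}& \mathsf{RW}\subseteq X_N\\
\text{(N2)}& X_V;X_N\subseteq X_N\\
\text{(N3)}& X_N;X_V\subseteq X_N
\end{array}
$$

If $\Sigma$ has no further guarantee $(\rho,\pi)$, then (V4) and (A5) are left out. We cover this case by taking $\rho$ and $\pi$ to be constantly $\emptyset$, which makes the guarantee and both inequalities vacuous. Since all left-hand sides are monotone in the unknowns, the system has a least solution.

**Theorem 6** (Cerone, Gotsman and Yang [6, §5])**.**

- **Soundness.** Let $\mathcal X=(\mathcal T,\mathsf{VIS},\mathsf{AR})\in\mathsf{Executions}(\Sigma)$ have graph $\mathcal G$, and let $N=\{(T,S)\mid (S,T)\notin\mathsf{VIS}\}$. Then $(\mathsf{VIS},\mathsf{AR},N)$ solves $\mathsf{System}_\Sigma(\mathcal G)$.
- **Completeness.** If the $X_A$-component of the least solution of $\mathsf{System}_\Sigma(\mathcal G)$ is acyclic, then $\mathcal G=\mathsf{graph}(\mathcal X)$ for some $\mathcal X\in\mathsf{Executions}(\Sigma)$.

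Soundness is a routine check, essentially the one in [6]. We include it to keep the paper self-contained.

**Proof of Theorem 6 (Soundness).** Inequalities (V1)–(V4), (A1), (A2) and (A4) are immediate from Definitions 1, 2 and 4.

For (A3), suppose that $U$ writes $x$ and $U\xrightarrow{\mathsf{VIS}}S\xrightarrow{\mathsf{RW}(x)}U'$. The transaction $T$ from which $S$ reads $x$ is the last writer of $x$ visible to $S$, so $U\xrightarrow{\mathsf{AR}?}T\xrightarrow{\mathsf{AR}}U'$. In particular $U\ne U'$. Thus the target of an anti-dependency is never visible to its source, which is (N1).

Inequalities (N2) and (N3) are contrapositives of the transitivity of $\mathsf{VIS}$.

For (A5), let $T\xrightarrow{\pi(\mathsf{VIS})}T'\xrightarrow{N}S'\xrightarrow{\rho(\mathsf{VIS})}S$ with $T\neq S$. If $S\xrightarrow{\mathsf{AR}}T$, the guarantee gives $S'\xrightarrow{\mathsf{VIS}}T'$, contrary to $T'\xrightarrow{N}S'$. Hence $T\xrightarrow{\mathsf{AR}}S$. ∎

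Completeness rests on the following construction.

**Proposition 7.** Let $V\supseteq D$ be a transitive relation, and put

$$P=V?\,;\rho(V),\qquad\qquad Q=\pi(V)\,;V?.$$

Let $\mathsf{AR}$ be a strict total order on $\mathcal T$, and assume that

- (a) $V\cup\mathsf{WW}\subseteq\mathsf{AR}$;
- (b) $V;\mathsf{RW}$ is irreflexive;
- (c) $Q;\mathsf{RW};P\subseteq\mathsf{AR}?$.

Define $\mathsf{VIS}=V\cup(P;\mathsf{AR};Q)$. Then $(\mathcal T,\mathsf{VIS},\mathsf{AR})$ belongs to $\mathsf{Executions}(\Sigma)$, and its graph is $\mathcal G$.

**Proof.** Write $B=P;\mathsf{AR};Q$. By (1) and (a) we have $P,Q\subseteq V?\subseteq\mathsf{AR}?$, and so $\mathsf{VIS}\subseteq\mathsf{AR}$. Since $\mathsf{WW}(x)$ is total on $\mathsf{Writes}_x$ and contained in $\mathsf{AR}$, it equals the restriction of $\mathsf{AR}$ to $\mathsf{Writes}_x$.

*Causality.* As $V$ is transitive, $V;P\subseteq P$ and $Q;V\subseteq Q$. Hence $V;B\subseteq B$ and $B;V\subseteq B$. Also $B;B=P;(\mathsf{AR};Q;P;\mathsf{AR});Q\subseteq B$. So $\mathsf{VIS}=V\cup B$ is transitive.

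*Guarantees.* For $x\in K$, the guarantee $(\rho_x,\rho_x)$ holds because $\mathsf{WW}(x)\subseteq V$. Next, by (1),

$$\rho(\mathsf{VIS})\subseteq\rho(V)\cup B\subseteq P;\mathsf{AR}?,\qquad\qquad \pi(\mathsf{VIS})\subseteq\pi(V)\cup B\subseteq\mathsf{AR}?;Q.$$

Therefore $\rho(\mathsf{VIS});\mathsf{AR};\pi(\mathsf{VIS})\subseteq P;\mathsf{AR};Q\subseteq\mathsf{VIS}$.

*Reads.* Suppose that $S$ reads $x$, and let $T\xrightarrow{\mathsf{WR}(x)}S$. Then $T$ is visible to $S$, since $\mathsf{WR}\subseteq V$. Assume that a writer $U$ of $x$ with $T\xrightarrow{\mathsf{AR}}U$ is also visible to $S$. Then $U\neq S$ and $T\xrightarrow{\mathsf{WW}(x)}U$, so $S\xrightarrow{\mathsf{RW}}U$. By (b), the pair $(U,S)$ is not in $V$, so it is in $B$. This gives a cycle

$$U\xrightarrow{P}U'\xrightarrow{\mathsf{AR}}S'\xrightarrow{Q}S\xrightarrow{\mathsf{RW}}U.$$

Going round it from $S'$ to $U'$ and applying (c), we get $S'\xrightarrow{\mathsf{AR}?}U'$. This contradicts $U'\xrightarrow{\mathsf{AR}}S'$.

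So $T$ is the last writer of $x$ visible to $S$. As $T$ writes the value that $S$ reads, last write wins holds, and the execution has the same $\mathsf{WR}(x)$ as $\mathcal G$. We have seen that it has the same $\mathsf{WW}(x)$, so its graph is $\mathcal G$. ∎

**Proof of Theorem 6 (Completeness).** Let $(V,A,N)$ be any solution with $A$ acyclic, and let $\mathsf{AR}$ be any strict total order containing $A$. We check the hypotheses of Proposition 7.

By (V1)–(V3), $V$ is transitive and contains $D$. Condition (a) follows from (A1) and (A2). If $U\xrightarrow{V}S\xrightarrow{\mathsf{RW}(x)}U$, then $U$ writes $x$, and (A3) gives the loop $U\xrightarrow{A}U$; this proves (b). Finally, (N1)–(N3) give $V?;\mathsf{RW};V?\subseteq N$, so by (A5)

$$Q;\mathsf{RW};P\;\subseteq\;\pi(V);N;\rho(V)\;\subseteq\;A?\;\subseteq\;\mathsf{AR}?,$$

which is (c). ∎

## 5 Explicit Graph Specifications

The completeness proof did not use (V4), the only inequality through which $X_A$ acts on $X_V$. We can therefore apply Proposition 7 with $V=D^+$, without solving the system.

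**Theorem 8.** Let $\Sigma$ be simple, and define

$$F=\mathsf{WR}\;\cup\;\mathsf{WW}\;\cup\;\big(\pi(D^+)\,;D^*\,;\mathsf{RW}\,;D^*\,;\rho(D^+)\big).$$

Then $\mathcal G$ is the graph of an execution in $\mathsf{Executions}(\Sigma)$ if and only if

$$D^+;\mathsf{RW}\ \text{ is irreflexive}\qquad\text{and}\qquad F\ \text{ is acyclic}.$$

In that case, the arbitration orders of these executions are exactly the strict total orders containing $F$.

By (1), every pair in $D^+;\mathsf{RW}$ or $F^+$ is joined by a path of $\mathcal G$. These two relations thus form a graph specification (a *g-specification* in the terminology of [6]) equivalent to $\Sigma$. We first instantiate the theorem, and then prove it.

**Causal consistency.** Here $D=\mathsf{WR}$. The conditions say that $\mathsf{WR}^+;\mathsf{RW}$ is irreflexive and $\mathsf{WR}\cup\mathsf{WW}$ is acyclic.

**Red-blue consistency.** Again $D=\mathsf{WR}$, and now

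$$F=\mathsf{WR}\cup\mathsf{WW}\cup\big([\mathsf{Ser}];\mathsf{WR}^*;\mathsf{RW};\mathsf{WR}^*;[\mathsf{Ser}]\big).$$

Acyclicity of this relation is shown to be necessary in [6, §4]. By Theorem 8 it is also sufficient, once $\mathsf{WR}^+;\mathsf{RW}$ is required to be irreflexive.

**Parallel snapshot isolation.** Here $F=D=\mathsf{WR}\cup\mathsf{WW}$. The conditions say that every cycle has at least two anti-dependencies, as in [5].

**Snapshot isolation.** Again $D=\mathsf{WR}\cup\mathsf{WW}$. When $D$ is acyclic, $F=D\cup(D^+;\mathsf{RW};D^*)$, which has the same transitive closure as $D;\mathsf{RW}?$. Both conditions together thus amount to the acyclicity of $D;\mathsf{RW}?$, which is the characterisation of [5, 8].

**Serialisability.** Here $F^+=(\mathsf{WR}\cup\mathsf{WW}\cup\mathsf{RW})^+$, and we recover the acyclicity of the whole graph [1].

**Proof of Theorem 8.** Let $V=D^+$, and let $P$ and $Q$ be as in Proposition 7, so that $F=\mathsf{WR}\cup\mathsf{WW}\cup(Q;\mathsf{RW};P)$. If the two conditions hold, then every strict total order containing $F$ satisfies (a)–(c). By Proposition 7, it is the arbitration order of an execution in $\mathsf{Executions}(\Sigma)$ with graph $\mathcal G$.

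Conversely, let $(\mathcal T,\mathsf{VIS},\mathsf{AR})$ be such an execution, and apply the soundness part of Theorem 6. By (V1)–(V3), $D^+\subseteq\mathsf{VIS}$. Hence $D^+;\mathsf{RW}$ is irreflexive by (N1). By (N1)–(N3), (A5) and the monotonicity of $\rho$ and $\pi$, we have $Q;\mathsf{RW};P\subseteq\mathsf{AR}?$. A loop in $Q;\mathsf{RW};P$ would rotate to a loop in $D^*;\mathsf{RW}=\mathsf{RW}\cup(D^+;\mathsf{RW})$, which has none. So $Q;\mathsf{RW};P\subseteq\mathsf{AR}$. Since also $\mathsf{WR}\cup\mathsf{WW}\subseteq\mathsf{AR}$, we conclude that $F\subseteq\mathsf{AR}$, and in particular $F$ is acyclic. ∎

## 6 Conclusion

For a simple specification, an execution can be recovered from a dependency graph by one topological sort followed by one application of the guarantee. The proof also shows where simplicity is used. Every new visibility edge begins with $P$ and ends with $Q$, so feeding it back into the same guarantee produces nothing new. An edge created by a second guarantee need not have this form, and for two arbitrary guarantees the completeness statement is false [6, Appendix D.4].

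**Related Work.** The framework, the system of inequalities and Theorem 6 are due to Cerone, Gotsman and Yang [6], and theirs is the only earlier proof of the general theorem that we know of. Our construction owes its shape to that proof. When they add an edge, visibility grows by $P;\Delta A;Q$, where $\Delta A$ is the growth of arbitration [6, Appendix D.2]. Our bounds on $\rho(\mathsf{VIS})$ and $\pi(\mathsf{VIS})$ play the part of their $\Delta$-extraction lemmas, and the cycle in our *Reads* step also occurs in their verification of (A3). Their argument implicitly shows that any linear extension of the least $X_A$ can be reached.

What is new here is to put the entire total order in place of $\Delta A$, and to verify the definition of an execution directly. There is then no need to show that the system of inequalities is preserved. This removes the pre-executions, the induction, the preservation and minimality lemmas, and the hypothesis (V4). Dropping (V4) is what gives Theorem 8.

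For individual models, related constructions are known. Cerone and Gotsman [5] introduced the method of inequalities and pre-executions for snapshot isolation, and solved the inequalities in closed form for that model. The necessity of their condition is due to Fekete et al. [8]. Obtaining an execution by sorting a dependency graph is classical for serialisability [1], and Crooks et al. [7] do this for several specific isolation levels. Biswas and Enea [2] specify a number of models using a commit order alone, and recover visibility from that order and the write-read and session relations, one model at a time. The formula of Proposition 7 is a reconstruction of this kind that works uniformly in $(\rho,\pi)$.

## References

1. A. Adya. *Weak Consistency: A Generalized Theory and Optimistic Implementations for Distributed Transactions.* PhD thesis, MIT, 1999.
2. R. Biswas and C. Enea. On the complexity of checking transactional consistency. *Proc. ACM Program. Lang.* 3 (OOPSLA), 2019. arXiv:1908.04509.
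3. S. Burckhardt, D. Leijen, M. Fähndrich and M. Sagiv. Eventually consistent transactions. In *ESOP*, 2012.
4. A. Cerone, G. Bernardi and A. Gotsman. A framework for transactional consistency models with atomic visibility. In *CONCUR*, 2015.
5. A. Cerone and A. Gotsman. Analysing snapshot isolation. In *PODC*, 2016. Journal version: *J. ACM* 65(2), Article 11, 2018.
6. A. Cerone, A. Gotsman and H. Yang. Algebraic laws for weak consistency. In *CONCUR*, LIPIcs 85, 26:1–26:18, 2017. Extended version: arXiv:1702.06028.
7. N. Crooks, Y. Pu, L. Alvisi and A. Clement. Seeing is believing: A client-centric specification of database isolation. In *PODC*, 2017. See also arXiv:1609.06670.
8. A. Fekete, D. Liarokapis, E. O'Neil, P. O'Neil and D. Shasha. Making snapshot isolation serializable. *ACM Trans. Database Syst.* 30(2), 2005.
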